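\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Variable weights and Schmidt's game]{Badly approximable points with variable weights\\ and Schmidt's game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weighted badly approximable vectors and matrices form a hyperplane absolute winning set even when the weight depends on the point, provided that the dependence is log-H\"older. This is optimal: for every weaker modulus of continuity the set can fail to be winning, and for vectors it can have Hausdorff dimension zero. For vectors we also give an exact criterion for the winning property on an arbitrary analytic submanifold.
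\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weighted approximation and Schmidt's game}
Let $m,n\ge1$ and $N=m+n$. A \emph{weight} is a vector $v\in[0,1]^N$ with $v_1+\dots+v_m=v_{m+1}+\dots+v_N=1$. Let $\cW$ be the set of weights, with the supremum norm. For $t\in\RR$ and $X\in\RR^{m\times n}$, put
$$g_t^v=\diag(e^{v_1t},\dots,e^{v_mt},e^{-v_{m+1}t},\dots,e^{-v_Nt}),\qquad u_X=\begin{pmatrix}I_m&X\\0&I_n\end{pmatrix}.$$
The matrix $X$ is \emph{$v$-badly approximable}, written $X\in\Bad(v)$, if
$$\inf\{|g_t^vu_Xz|: t\ge0,\ z\in\ZZ^N\setminus\{0\}\}>0.$$
For $(m,n)=(2,1)$ and $v=(s,1-s,1)$ this is the classical set
$$\Bad(s,1-s)=\Big\{(x,y):\inf_{q\ge1}\max\{q^s\dist(qx,\ZZ),q^{1-s}\dist(qy,\ZZ)\}>0\Big\}.$$

Schmidt's conjecture that two such planar sets intersect was proved by Badziahin, Pollington and Velani \cite{BPV}. An \cite{An2} then showed that $\Bad(s,1-s)$ is $(24\sqrt2)^{-1}$-winning for Schmidt's game \cite{Sc}, and Nesharim and Simmons \cite{NS} showed that it is hyperplane absolute winning (HAW) in the sense of \cite{BFKRW}. Recall that HAW sets are $\alpha$-winning for all $\alpha<1/2$, have full dimension in every open set, and are stable under countable intersections and $C^1$ diffeomorphisms. After work of Guan and Yu \cite{GY}, the HAW property was established for vectors of any dimension by Beresnevich, Nesharim and Yang \cite{BNY1}, and recently for all matrices by Wu \cite{Wu1}.

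\subsection{Letting the weight vary}
In these theorems the weight is fixed before the game begins. We allow every point to have a weight of its own. For a function $w:\RR^{m\times n}\to\cW$, let
$$\Bad[w]=\{X\in\RR^{m\times n}:X\in\Bad(w(X))\}.$$
A function $w$ on a subset of a Euclidean space is \emph{log-H\"older} if, for some $C$,
\begin{equation}\label{E:LH}
|w(x)-w(y)|\le\frac{C}{\log(e+|x-y|^{-1})},\qquad\forall x\ne y.
\end{equation}
This is much weaker than H\"older continuity. The main result of the paper is the following.

\begin{theorem}\label{T:main}
If $w:\RR^{m\times n}\to\cW$ is log-H\"older, then $\Bad[w]$ is HAW.
\end{theorem}

The winning theorems quoted above concern constant $w$. One might hope that continuity of $w$ is enough. It is not, and \eqref{E:LH} is the exact threshold. By a \emph{modulus} we mean a continuous, nondecreasing, concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$.

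\begin{theorem}\label{T:sharp}
Let $m+n\ge3$, and let $\omega$ be a modulus with $\limsup_{\rho\to0}\omega(\rho)\log(1/\rho)=\infty$. Then there is $w:\RR^{m\times n}\to\cW$ such that $|w(X)-w(Y)|\le\omega(|X-Y|)$ for all $X,Y$, and
$$\dim_H\Bad[w]\le\begin{cases}0,&\min\{m,n\}=1,\\ mn-1,&\min\{m,n\}\ge2.\end{cases}$$
In particular, $\Bad[w]$ is not winning.
\end{theorem}

Thus $\Bad[w]$ is winning for all $w$ with modulus $\omega$ if and only if $\omega(\rho)=O(1/\log(1/\rho))$ as $\rho\to0$. We do not know whether dimension zero can occur when $m,n\ge2$. Theorem \ref{T:main} also gives a version of Schmidt's conjecture with variable weights.

\begin{corollary}
Let $w_k:\RR^{m\times n}\to\cW$ be log-H\"older functions and let $\varphi_k$ be $C^1$ diffeomorphisms of $\RR^{m\times n}$, $k\ge1$. Then $\bigcap_k\varphi_k(\Bad[w_k])$ has full Hausdorff dimension in every nonempty open set.
\end{corollary}

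For instance, the points $(x,y)\in[0,1]^2$ that lie in $\Bad(x,1-x)\cap\Bad(y,1-y)$ form a set of dimension $2$.

\subsection{Submanifolds}\label{S:mfd}
For vectors we can replace the ambient space by any analytic submanifold. Let $v=(v_1,\dots,v_d)$ have positive entries with sum $1$, and let $\Bad(v)\subset\RR^d$ be the set defined above for $(m,n)=(1,d)$ and the weight $(1,v)$. Passing to dual lattices shows that $(m,n)=(d,1)$ gives the same set. We identify $(a_0,\dots,a_d)\in\RR^{d+1}$ with the form $f(y)=a_0+a_1y_1+\dots+a_dy_d$, and put $H_v(f)=\max_{i\ge1}|a_i|^{1/v_i}$. Then $y\in\Bad(v)$ if and only if $H_v(f)|f(y)|$ is bounded away from zero on nonconstant integer forms.

Let $U\subset\RR^\ell$ be open and connected, and let $F:U\to\RR^d$ be a nonconstant analytic map. Let $\|f\|$ be the maximum of $|f\circ F|$ on a fixed closed ball in $U$, and fix $0<\varepsilon<1$. A nonconstant integer form $f$ is \emph{$v$-exceptional} if
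$$\|f\|\le H_v(f)^{\varepsilon-1}.$$
Such a form is small along the whole manifold. The next theorem says that these forms are the only obstruction to winning. It makes no nondegeneracy or Diophantine assumption. A set $S$ is called \emph{HAW in $U$} if $S\cup(\RR^\ell\setminus U)$ is HAW.

\begin{theorem}\label{T:mfd}
Let $w=(w_1,\dots,w_d)$ be a log-H\"older function on $U$ with $w_i>0$ and $\sum w_i=1$. There is a set $S\subset U$, HAW in $U$, such that for $x\in S$ we have $F(x)\in\Bad(w(x))$ if and only if
\begin{equation}\label{E:exc}
\inf\{H_{w(x)}(f)|f(F(x))|: f\text{ is $w(x)$-exceptional}\}>0,
\end{equation}
where $\inf\emptyset=\infty$. Consequently, $\{x:F(x)\in\Bad(w(x))\}$ is HAW in $U$ if and only if the set defined by \eqref{E:exc} is. This is the case if for each $x$ only finitely many forms are $w(x)$-exceptional.
\end{theorem}

For constant weights, the winning property was proved for nondegenerate planar curves and suitable lines in \cite{An1,ABV}, and for nondegenerate analytic curves in \cite{BNY2}. Datta and Shao \cite{DS} recently treated nondegenerate analytic manifolds, and affine subspaces of weighted Diophantine exponent less than $1$. In both of their cases $\|f\|\gg H_v(f)^{-\theta}$ for some $\theta<1$, so their theorems follow from the last assertion above with $\varepsilon<1-\theta$.

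\subsection{Relationship to homogeneous dynamics}
By Mahler's criterion, $X\in\Bad[w]$ means that the lattice $u_X\ZZ^N$ has a bounded trajectory along the diagonal ray of direction $w(X)$. In his work on bounded geodesics, Wu \cite{Wu2} proves a winning theorem on the product of a space of directions with a horospherical subgroup. There the direction is one of the coordinates of the game. This says nothing about $\Bad[w]$, since an HAW set can miss the graph of a smooth function altogether. Directions that vary with time, and not with the point, are studied in \cite{KN}.

Theorem \ref{T:sharp} rests on the measure rigidity theorem of Einsiedler, Katok and Lindenstrauss \cite{EKL}. A counterexample to Littlewood's conjecture would lie in every planar set $\Bad[w]$. So in the plane one cannot improve ``dimension zero'' to ``empty'' without proving that conjecture.

\subsection{On the proofs}
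The position of a trajectory at time $t$ is decided on balls of radius about $e^{-\lambda t}$, for some $\lambda>0$. On such a ball a log-H\"older weight is known up to $O(1/t)$, which determines $g_t^v$ up to a bounded factor. This leaves Alice few enough candidates to handle them all. Below the threshold, a small perturbation of $w$ moves the trajectory over an arbitrarily large part of the diagonal group, and rigidity applies.

The use of auxiliary diagonal deformations comes from \cite{BNY1,BNY2}. For matrices we use the two deformations of Wu, together with his alternative between them \cite[\S4]{Wu1}. In place of measure estimates we prove a version of quantitative nondivergence for games (Lemma \ref{L:task}), modelled on \cite{KM} and \cite[\S5]{EMM}. It has no hypothesis on covolumes. Instead it confines all short vectors to one rational subspace, and this is what makes Theorem \ref{T:mfd} possible.

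Section \ref{S:2} contains preliminaries. Theorems \ref{T:main} and \ref{T:mfd} are proved in Sections \ref{S:3} and \ref{S:4}, and Theorem \ref{T:sharp} in Section \ref{S:5}.

\section{The potential game and analytic functions}\label{S:2}

All balls are closed and Euclidean. The \emph{hyperplane potential game} on $\RR^\ell$ has parameters $\beta\in(0,1)$ and $\gamma>0$. Bob chooses nested balls with radii $r_{i+1}\ge\beta r_i$. After his $i$-th move, Alice deletes the $\epsilon_j$-neighborhoods of countably many hyperplanes, where $\sum_j\epsilon_j^\gamma\le(\beta r_i)^\gamma$. She wins if $r_i\not\to0$, or if the common point of the balls is deleted or lies in the target set $S$. By \cite[Theorem C.8]{FSU}, $S$ is HAW if and only if she can win for all $\beta,\gamma$.

We use a normalized form, the \emph{$(\gamma,\eta)$-game}. Bob chooses an integer $k_0$ and, one at a time, nested balls $B_k=B(z_k,e^{-k})$, $k\ge k_0$. At turn $k$, Alice deletes the $\delta_je^{-k}$-neighborhoods of countably many hyperplanes, where $\sum_j\delta_j^\gamma\le\eta$. We call these sets \emph{$\delta_j$-slabs}. The common point of the balls is the \emph{outcome}. Alice wins if it is deleted or lies in $S$.

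\begin{lemma}\label{L:game}
Let $U\subset\RR^\ell$ be open. Suppose that every point of $U$ has a neighborhood $U_0$ such that, for all $\gamma,\eta>0$, Alice can win the $(\gamma,\eta)$-game whenever $B_{k_0}\subset U_0$. Then $S$ is HAW in $U$.
\end{lemma}

\begin{proof}
Consider a play of the potential game with $r_i\to0$. For $e^{-k}<r_0$, let $z_k$ be the center of Bob's first ball of radius at most $e^{-k}/2$. This radius exceeds $\beta e^{-k}/2$, so each of Bob's balls serves at most $1+\log(1/\beta)$ values of $k$. The balls $B_k=B(z_k,e^{-k})$ are nested and contain the outcome. Alice waits until $B_k$ lies in one of the sets $U_0$, and from then on follows her $(\gamma,\eta)$-strategy. This is legal if $\eta$ is small in terms of $\beta$ and $\gamma$. If she waits forever, the outcome is not in $U$.
\end{proof}

Let $\cG$ be a finite-dimensional space of real analytic functions on a connected open set $U\subset\RR^\ell$, containing the constants. Write $\|G\|_B=\max_B|G|$.

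\begin{lemma}\label{L:an}
Every $z\in U$ is the center of an arbitrarily small ball $U_0\subset U$ with the following property. There is $\nu\ge1$ such that, uniformly for balls $B\subset U_0$ of radius $\rho$, points $y\in B$ and $G,G'\in\cG$,
\begin{gather}
\|G\|_B\ll\max_{|\alpha|\le\nu}\rho^{|\alpha|}|\partial^\alpha G(y)|\le\max_{|\alpha|\le\nu+1}\rho^{|\alpha|}|\partial^\alpha G(y)|\ll\|G\|_B,\label{E:jet}\\
\|G\|_B\|G'\|_B\ll\|GG'\|_B.\label{E:prod}
\end{gather}
\end{lemma}

\begin{proof}
Fix a norm $|\cdot|_\cG$ on $\cG$. By analyticity and finite dimension, there is $\nu\ge1$ such that an element of $\cG$ is determined by its derivatives of order at most $\nu$ at $z$. Hence $\max_{|\alpha|\le\nu}|\partial^\alpha G(z')|\gg|G|_\cG$ for $z'$ near $z$. For $B=B(z',\rho)$, write $G(z'+\rho y)=P(y)+E(y)$ on the unit ball, where $P$ is the Taylor polynomial of degree $\nu$. The supremum of $|P|$ is $\gg\rho^\nu|G|_\cG$, and the $C^{\nu+1}$-norm of $E$ is $\ll\rho^{\nu+1}|G|_\cG$. So, after normalization, the rescaled function is within $O(\rho)$ in $C^{\nu+1}$ of a polynomial of degree at most $\nu$ and supremum norm $1$. For such polynomials, compactness bounds all the quantities in \eqref{E:jet} and \eqref{E:prod} above and below by positive constants. These bounds persist if $U_0$ is small.
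\end{proof}

Suppose now that $B_{k_0}\subset U_0$. By \eqref{E:jet},
\begin{equation}\label{E:doub}
\|G\|_{B_{k-1}}\ll\|G\|_{B_k},\qquad\forall G\in\cG,\ k>k_0.
\end{equation}
Put $\nu_1=6\cdot2^\nu$. We say that Alice \emph{$\delta$-guards $G$ from turn $k_1$} if she does the following at each turn $k$ with $k_1\le k\le k_1+\nu_1\log(1/\delta)$. For every $|\alpha|<\nu$ with $\nabla\partial^\alpha G(z_k)\ne0$, she deletes the $\delta$-slab around the zero set of the first order Taylor polynomial of $\partial^\alpha G$ at $z_k$.

\begin{lemma}\label{L:guard}
Let $\delta$ be small in terms of $\cG$ and $U_0$. If Alice $\delta$-guards $G\in\cG$ from turn $k_1$ and the outcome $x$ is not deleted, then $|G(x)|\ge\delta^{\nu_1}\|G\|_{B_{k_1}}$.
\end{lemma}

\begin{proof}
Rescale so that $B_{k_1}$ has radius $1$ and $\|G\|_{B_{k_1}}=1$. By \eqref{E:jet}, the derivatives of order at most $\nu+1$ are bounded, and some derivative of order at most $\nu$ has absolute value at least $\delta$ at $x$.

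Suppose that $P=\partial^\alpha G$ with $|\alpha|<\nu$, and that $|\nabla P(x)|\ge\delta^a$ with $1\le a\le\nu_1-3$. One of Bob's balls has rescaled radius $\rho\in[\delta^{a+3},\delta^{a+2}]$. At its center we have $|\nabla P|\ge\delta^a/2$. Since $x$ avoids the corresponding slab,
$$|P(x)|\ge\tfrac12\delta^{a+1}\rho-O(\rho^2)\ge\delta^{2a+5}.$$
Starting from $a=1$ and repeating this at most $\nu$ times, we reach $G$ itself with an exponent at most $6\cdot2^\nu-5$.
\end{proof}

In particular, Lemmas \ref{L:game} and \ref{L:guard} show that
\begin{equation}\label{E:zero}
\text{$\{G\ne0\}$ is HAW in $U$ for every analytic function $G\not\equiv0$ on $U$.}
\end{equation}

\section{The winning strategy}\label{S:3}

In this section we describe what Alice can achieve (Proposition \ref{P:main}) and deduce Theorems \ref{T:main} and \ref{T:mfd}.

\subsection{Safe points}
Let $\cG$ and $U_0$ be as in Lemma \ref{L:an}. A map $h$ from $U$ to the $N\times N$ or $(N+1)\times N$ real matrices is \emph{admissible} if each $h(y)$ is injective and all minors of $h$ belong to $\cG$. It is \emph{steady} on a ball $B$ if $|h(y)f|\le2|h(y')f|$ for all $y,y'\in B$ and $f\in\RR^N$.

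For a rational subspace $V\subset\RR^N$, let $\Delta_h(V,y)$ be the covolume of $h(y)(V\cap\ZZ^N)$ in its span, with $\Delta_h(\{0\},y)=1$. It is the norm of a wedge product whose coordinates, as functions of $y$, lie in $\cG$. Put $\Delta_h(V,B)=\max_{y\in B}\Delta_h(V,y)$. Only finitely many $V$ satisfy $\Delta_h(V,B)\le1$.

\begin{definition}
Among the rational subspaces minimizing $\Delta_h(\cdot,B)$, fix one of least dimension and call it the \emph{core} $V_*$ of $(h,B)$. A point $x\in B$ is \emph{$R$-safe} for $(h,B)$ if
$$\Delta_h(V,x)\ge e^{-R}\Delta_h(V_*,B)\qquad\text{for all rational }V\supset V_*.$$
\end{definition}

Note that $V_*=\{0\}$ unless $\Delta_h(V_*,B)<1$. For $f\in\ZZ^N\setminus V_*$ we have $\Delta_h(V_*+\RR f,x)\le\Delta_h(V_*,B)|h(x)f|$. So an $R$-safe point satisfies
\begin{equation}\label{E:safe}
|h(x)f|\ge e^{-R},\qquad\forall f\in\ZZ^N\setminus V_*.
\end{equation}

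\subsection{The main proposition}
Suppose that we are given:
\begin{itemize}
\item a log-H\"older function $w:U_0\to[0,1]^p$, and a Lipschitz function $\lambda:[0,1]^p\to\RR$ with $\lambda\ge\lambda_0>0$ on $w(U_0)$;
\item constants $K\ge2$ and $0<\kappa\le\lambda_0/(4K)$;
\item for each integer $t\ge1$, each $v\in w(U_0)$ and each $R$ above a fixed bound, a set $\cH(t,v,R)$ of at most two admissible maps, steady on all balls in $U_0$ of radius at most $e^{-\lambda(v)t-KR}$.
\end{itemize}
Given $R_0$, put $R_j=K^jR_0$. Let $J(t)$ be the largest $j\ge0$ with $R_j\le\kappa t$, and let $J(t)=0$ if there is none.

\begin{proposition}\label{P:main}
Let $\gamma,\eta>0$, and let $B=B_{k_0}\subset U_0$ be Bob's first ball. For every sufficiently large $R_0$, Alice can play the $(\gamma,\eta)$-game so that an outcome $x$ which is not deleted has the following property. For each integer $t\ge1$ there are $v\in w(U_0)$ with $|v-w(x)|\le1/t$, and balls $B^{(j)}\subset B$ containing $x$, $0\le j\le J(t)$, such that:
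\begin{enumerate}
\item $B^{(J(t))}=B$, and for $j<J(t)$ the radius of $B^{(j)}$ is at least $e^{-\lambda(v)t+KR_{j+1}}$;
\item $x$ is $R_j$-safe for $(h,B^{(j)})$ for all $j\le J(t)$ and $h\in\cH(t,v,R_j)$.
\end{enumerate}
\end{proposition}

We postpone the proof to Section \ref{S:4}.

\subsection{Matrices}

\begin{proof}[Proof of Theorem \ref{T:main}]
We first prove the following statement.

\smallskip
$(*)$ \emph{Let $\pi:\RR^\ell\to\RR^{m\times n}$ be a coordinate projection, let $U\subset\RR^\ell$ be open, and let $w:U\to\cW$ be locally log-H\"older with positive entries. Then $\{x\in U:\pi x\in\Bad(w(x))\}$ is HAW in $U$.}
\smallskip

We verify the condition of Lemma \ref{L:game}. Let $\cG$ consist of the polynomials of degree at most $N$. Given a point of $U$, take $U_0$ as in Lemma \ref{L:an}, with $w$ log-H\"older on $U_0$, and let $\tau>0$ be a lower bound for the entries of $w$ there. Put
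$$\lambda(v)=\max_{i\le m}v_i+\max_{i>m}v_i,\qquad K=7N,\qquad\kappa=\tau/(4K).$$
Given $t$ and $v$, let $i_1\le m<i_2$ attain the two maxima, and write $g(y)=g_t^vu_{\pi y}$ and $\lambda=\lambda(v)$. Let $D_i(c)$ be the diagonal matrix with $i$-th entry $c$ and the other entries $1$. Let $\cH(t,v,R)$ consist of
$$h^+=e^{-3R}D_{i_2}(e^{3NR})g,\qquad h^-=e^{3R}D_{i_1}(e^{-3NR})g.$$
These maps have determinant $1$. They are steady as required, because
$$h^\pm(y)h^\pm(y')^{-1}=I+O(e^{\lambda t+3NR}|y-y'|).$$

Alice plays as in Proposition \ref{P:main}. Suppose that the outcome $x$ is not deleted. Fix an integer $t\ge R_0/\kappa$, and take the corresponding $v$ and $B^{(j)}$. We claim that for $0\le j\le J(t)$,
\begin{equation}\label{E:Pj}
\Delta_g(V,B^{(j)})\ge e^{3NR_j}\qquad\text{for all rational $V$ with }0<\dim V<N.
\end{equation}
Observe that \eqref{E:Pj} gives $\Delta_{h^\pm}(V,B^{(j)})\ge1$ for all $V$, where $R=R_j$. The cores are then trivial, so
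\begin{equation}\label{E:Qj}
\Delta_{h^\pm}(V,x)\ge e^{-R_j}\qquad\text{for all rational }V.
\end{equation}

We prove \eqref{E:Pj} by downward induction. Let $k=\dim V$, and first let $j=J(t)$. For a suitable $X$, the map $(p,q)\mapsto p+Xq$ has rank $\min\{k,m\}$ on $V$. Indeed, it is injective on $V\cap(\RR^m\times\{0\})$ and can be prescribed arbitrarily on a complement of this space in $V$. Hence the wedge product of a basis of $u_X(V\cap\ZZ^N)$ has a coordinate which is a nonzero integer polynomial in $X$, and whose index set is contained in or contains $\{1,\dots,m\}$. The maximum of this polynomial on $\pi B$ is $\gg_B1$, and $g_t^v$ multiplies it by at least $e^{\tau t}$. As $3NR_j\le3N\kappa t\le\tau t/2$, this gives \eqref{E:Pj} if $R_0$ is large.

Now assume \eqref{E:Pj} for some $j\ge1$, and put $R=R_j$. Let $\xi$ be the wedge product of a basis of $g(x)(V\cap\ZZ^N)$, and let $W=g(x)V$. Let $a$ be the distance from $e_{i_1}$ to $W$, and $b$ the length of the projection of $e_{i_2}$ to $W$. The part of $\xi$ not involving $e_{i_1}$ has norm $a|\xi|$, and the part involving $e_{i_2}$ has norm $b|\xi|$. Therefore
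\begin{align*}
\Delta_{h^+}(V,x)&\le e^{-3kR}(1+e^{3NR}b)|\xi|,\\
\Delta_{h^-}(V,x)&\le e^{-3(N-k)R}(1+e^{3NR}a)|\xi|.
\end{align*}
By \eqref{E:Qj}, $(1+e^{3NR}\min\{a,b\})|\xi|\ge e^{2R}$. If $|\xi|<e^R$, it follows that both $\min\{a,b\}$ and $\min\{a,b\}|\xi|$ are at least $e^{-3NR}$. The derivative of $\xi$ with respect to the $(i_1,i_2)$ entry of $u_{\pi x}$ is $e^{\lambda t}e_{i_1}\wedge\iota\xi$, where $\iota$ is contraction with $e_{i_2}$. Its component orthogonal to $\xi$ has norm $e^{\lambda t}ab|\xi|$. So in this case \eqref{E:jet} yields
$$\Delta_g(V,B^{(j-1)})\gg e^{-\lambda t+KR}\cdot e^{\lambda t-6NR}=e^{NR}.$$
Thus, whether or not $|\xi|<e^R$, we have $\Delta_g(V,B^{(j-1)})\ge e^R\ge e^{3NR_{j-1}}$. This proves \eqref{E:Pj}.

By \eqref{E:Qj} with $j=0$ and $|v-w(x)|\le1/t$, the nonzero vectors of $g_t^{w(x)}u_{\pi x}\ZZ^N$ have length at least $e^{-(3N+1)R_0-1}$. Since this holds for all large integers $t$, we get $\pi x\in\Bad(w(x))$. This proves $(*)$.

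It remains to allow zero entries. Let $I\subset\{1,\dots,N\}$ meet both $\{1,\dots,m\}$ and its complement, and let $\pi_IX$ be the corresponding submatrix of $X$. On the open set $U_I=\{X:w_i(X)>0\ \forall i\in I\}$, normalize $(w_i)_{i\in I}$ to a weight $w_I$, which is locally log-H\"older. By $(*)$, the set of $X$ such that $\pi_IX\in\Bad(w_I(X))$ for every $I$ with $X\in U_I$ is HAW. For such $X$, let $I$ be the support of $w(X)$, and suppose that $g_t^{w(X)}u_Xz$ is sufficiently short for some $t\ge0$ and $z\in\ZZ^N$. Then $z_i=0$ for $i>m$, $i\notin I$, since these coordinates are unchanged. Next, $z_i=0$ for $i\in I$, since $\pi_IX\in\Bad(w_I(X))$. The remaining coordinates are then unchanged too, so $z=0$. Hence $X\in\Bad[w]$.
\end{proof}

\subsection{Submanifolds}
We use the notation of \S\ref{S:mfd}, with $N=d+1$. For $y\in U$ we write $f(y)$ for $f(F(y))$. The word ``nonconstant'' still means $(a_1,\dots,a_d)\ne0$. By analyticity, the seminorms $\|f\|_B$ and $\|f\|$ are equivalent for each fixed ball $B\subset U$. For a weight $v$ and $t\in\RR$, put
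$$|f|_{t,v}=\Big(\sum_{i=1}^de^{-2v_it}a_i^2\Big)^{1/2},\qquad g(y)f=(e^tf(y),e^{-v_1t}a_1,\dots,e^{-v_dt}a_d).$$
The proof of the next lemma applies Minkowski's theorem at an earlier time, as in \cite[\S3]{DS}.

\begin{lemma}\label{L:mink}
Let $v_i\ge\tau>0$ for all $i$, let $t\ge0$ and $0<b\le1$, and let $B\subset U$ be a ball. Suppose that
\begin{equation}\label{E:b}
\max\{e^s\|f\|_B,|f|_{s,v}\}\ge b\qquad\text{for all $s\in[0,t]$ and nonconstant }f\in\ZZ^N.
\end{equation}
Let $V\ne\{0\}$ be a rational subspace.
\begin{enumerate}
\item If $1\in V$, then $\Delta_g(V,B)\ge1$. If also $V\ne\RR^N$, then $\Delta_g(V,B)\ge e^{\tau t}$.
\item If $1\notin V$, let $\mu$ be the covolume of $V\cap\ZZ^N$ for the norm $|\cdot|_{t,v}$, and let $\Theta$ be the least number $\ge1$ with $e^t\|f\|_B\le\Theta|f|_{t,v}$ on $V$. Then
$$\mu\Theta\le\Delta_g(V,B),\qquad\Theta^{\tau/2}\ll_db^{-d}\Delta_g(V,B).$$
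\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=\dim V$. In (1), $\Delta_g(V,y)$ is $e^t$ times the covolume, for $|\cdot|_{t,v}$, of a subgroup of $\ZZ^d$ of rank $k-1$. That covolume is at least $e^{-t}$, and at least $e^{-(1-\tau)t}$ if $k-1<d$.

In (2), $\Delta_g(V,y)=\mu(1+\theta_y^2)^{1/2}$, where $\theta_y$ is the norm of the functional $f\mapsto e^tf(y)$ on $V$. This gives the first inequality. Put $\sigma=(\log\Theta)/(1+\tau)$ and $s=t-\sigma$. For $f\in V$,
$$e^s\|f\|_B\le e^{-\sigma}\Theta|f|_{t,v}=e^{\tau\sigma}|f|_{t,v}\le|f|_{s,v}.$$
So all nonzero $f\in V\cap\ZZ^N$ satisfy $|f|_{s,v}\ge b$, by \eqref{E:b} if $s\ge0$ and trivially if $s<0$. The covolume of $V\cap\ZZ^N$ for $|\cdot|_{s,v}$ is at most $e^\sigma\mu$. By Minkowski's theorem,
$$b^d\ll e^\sigma\mu\le\Theta^{-\tau/(1+\tau)}\Delta_g(V,B)\le\Theta^{-\tau/2}\Delta_g(V,B).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mfd}]
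Clearly $F(x)\in\Bad(w(x))$ implies \eqref{E:exc}. For $0<c\le1$, let $S_c$ be the set of $x\in U$ such that $F(x)\in\Bad(w(x))$ or the infimum in \eqref{E:exc} is less than $c$. We will show that $S_c$ is HAW in $U$. Then $S=\bigcap_kS_{1/k}$ has the required property. The last assertion of the theorem follows from \eqref{E:zero}: under its hypothesis no nonzero integer form vanishes identically on $F(U)$, since all its multiples would be exceptional.

\smallskip
\textbf{Step 1. The strategy.} Choose a directional derivative $\partial$ such that $\partial F_i\not\equiv0$ for every nonconstant component $F_i$. By \eqref{E:zero}, it suffices to verify the condition of Lemma \ref{L:game} at points where none of these derivatives vanishes. Let $\cG$ be spanned by the products of two of the functions $1,F_i,\partial F_i$. Take $U_0$ as in Lemma \ref{L:an}, so small that those derivatives do not vanish on it. Let $\tau>0$ be a lower bound for the $w_i$ on $U_0$. Put
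$$\lambda=\lambda(v)=1+\max\{v_i:F_i\text{ nonconstant}\},\qquad M=2d+3.$$
On $U_0$, the first and second derivatives of $f\circ F$ are
\begin{equation}\label{E:der}
O(e^{(\lambda-1)t}|f|_{t,v}).
\end{equation}
Following \cite{BKM}, we add a derivative as an extra coordinate, and set
$$h_R(y)f=e^{-2R}\big(g(y)f,\ e^{t-\lambda t+MR}\partial f(y)\big)\in\RR^{N+1}.$$
Let $\cH(t,v,R)=\{h_R,e^Rg\}$. By \eqref{E:der}, these maps are steady as required if $K\ge M+1$. Let $F_i$ be a nonconstant component with $1+v_i=\lambda$. The maximal minor of $h_R$ omitting the coordinate $e^{-v_it}a_i$ equals $\pm e^R\partial F_i$. So for large $R$,
\begin{equation}\label{E:full}
\Delta_{h_R}(\RR^N,y)\ge1,\qquad\forall y\in U_0.
\end{equation}

We take $K$ large in terms of $d$ and $\tau$, then $\kappa$ small in terms of $d,\tau,\varepsilon,K$, and finally $R_0$ large in terms of everything else, including $c$ and Bob's first ball $B$. Alice plays as in Proposition \ref{P:main}. Suppose that the outcome $x$ is not deleted and that the infimum in \eqref{E:exc} is at least $c$. For $s\ge0$ put
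$$\psi_s(f)=\max\{e^s|f(x)|,|f|_{s,w(x)}\}.$$
For nonzero $f\in\ZZ^N$ we have
\begin{equation}\label{E:hyp}
\|f\|\le e^{(\varepsilon-1)s}\quad\Longrightarrow\quad\psi_s(f)\ge c.
\end{equation}
Indeed, if $\psi_s(f)<1$, then $f$ is nonconstant and $H_{w(x)}(f)\le e^s$. The bound on $\|f\|$ then makes $f$ exceptional, so $e^s|f(x)|\ge c$.

We prove by induction on the integer $t\ge0$ that
\begin{equation}\label{E:It}
\psi_t(f)\ge e^{-MR_0},\qquad\forall f\in\ZZ^N\setminus\{0\}.
\end{equation}
This implies $F(x)\in\Bad(w(x))$. The case $t=0$ is trivial. Let $t\ge1$, and take $v$ and $B^{(j)}$ from Proposition \ref{P:main}. For $0\le s\le t$, the seminorms $|\cdot|_{s,v}$ and $|\cdot|_{s,w(x)}$ agree up to a factor $e$.

\smallskip
\textbf{Step 2. The case $t<R_0/\kappa$.} Here $B^{(0)}=B$. By \eqref{E:hyp} and $\|f\|_B\gg_B\|f\|$, condition \eqref{E:b} holds with a constant $b$ independent of $t$ and $R_0$. Lemma \ref{L:mink} then gives $\Delta_g(V,B)\ge e^{-R_0}$ for all $V$. So $(e^{R_0}g,B)$ has trivial core. By \eqref{E:safe}, $|g(x)f|\ge e^{-2R_0}$ for all nonzero $f\in\ZZ^N$, and \eqref{E:It} follows.

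\smallskip
\textbf{Step 3. The case $t\ge R_0/\kappa$.} We claim that for $0\le j\le J(t)$ and nonzero $f\in\ZZ^N$,
\begin{equation}\label{E:claim}
|h_{R_j}(x)f|<e^{-R_j}\quad\Longrightarrow\quad\|f\|\le e^{(\varepsilon-1)t-R_j}.
\end{equation}
This suffices. Indeed, if $f$ violates \eqref{E:It}, then $|h_{R_0}(x)f|\ll e^{-2R_0}$ by \eqref{E:der}. So \eqref{E:claim} and \eqref{E:hyp} give $\psi_t(f)\ge c$, a contradiction.

We prove \eqref{E:claim} by downward induction on $j$. Put $R=R_j\le\kappa t$. Write $A\preceq A'$ if $A\le e^{CR}A'$ with $C$ depending only on $d$ and $\tau$. Since $R\ge R_0$ is large, this notation absorbs all fixed constants.

Let $f$ satisfy the left side of \eqref{E:claim}. Then $|f|_{t,v}\le e^R$, and by \eqref{E:safe}, $f$ lies in the core $V$ of $(h_R,B^{(j)})$. As $V\ne\{0\}$, we have $\Delta_{h_R}(V,B^{(j)})<1$. Hence $V\ne\RR^N$ by \eqref{E:full}. Dropping the last coordinate of $h_R$, we get
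$$\Delta_g(V,B^{(j)})<e^{2dR}\le e^{\tau t}.$$
Thus $1\notin V$ by Lemma \ref{L:mink}(1). By \eqref{E:It} for the times $0,\dots,t-1$, condition \eqref{E:b} holds for $B^{(j)}$ with $b=e^{-MR_0-2}$. So Lemma \ref{L:mink}(2) gives $\mu\preceq1$ and $\Theta\preceq1$.

Let $f_1,\dots,f_k$ realize the successive minima of $V\cap\ZZ^N$ for $|\cdot|_{t,v}$. By \eqref{E:b}, $|f_i|_{t,v}\ge b/\Theta\succeq1$. By Minkowski's second theorem, $\prod_i|f_i|_{t,v}\ll\mu$. Therefore
\begin{equation}\label{E:basis}
|f_i|_{t,v}\preceq1,\qquad e^t\|f_i\|_{B^{(j)}}\preceq1.
\end{equation}
By Cramer's rule, $f=\sum c_if_i$ with $|c_i|\ll|f|_{t,v}/|f_i|_{t,v}\preceq1$. Hence
\begin{equation}\label{E:comb}
\|f\|\preceq\max_i\|f_i\|.
\end{equation}

If $j=J(t)$, then $B^{(j)}=B$, and \eqref{E:basis} and \eqref{E:comb} give $\|f\|\preceq e^{-t}$. This implies \eqref{E:claim}, because $R\le\kappa t$ and $\kappa$ is small.

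If $j<J(t)$, the radius of $B^{(j)}$ is at least $e^{-\lambda t+MR_{j+1}}$. So \eqref{E:jet} and \eqref{E:basis} give $e^{t-\lambda t+MR_{j+1}}|\partial f_i(x)|\preceq1$, and thus $|h_{R_{j+1}}(x)f_i|\preceq e^{-2KR}$. As $K$ is large, \eqref{E:claim} for $j+1$ applies to each $f_i$. Together with \eqref{E:comb} it gives $\|f\|\preceq e^{(\varepsilon-1)t-KR}$. Again because $K$ is large, this proves \eqref{E:claim} for $j$.
\end{proof}

\section{Proof of Proposition \ref{P:main}}\label{S:4}

We first show that safety for a single map costs Alice very little.

\begin{lemma}\label{L:task}
There is a constant $C_1$ such that the following holds for all large $R$. Let $h$ be admissible, let $k_0\le k_1\le k_2$, and suppose that $h$ is steady on all balls in $U_0$ of radius $e^{-k_2}$. Then Alice can ensure that the outcome is deleted or $R$-safe for $(h,B_{k_1})$, by deleting $O(R)$ many $e^{-R/C_1}$-slabs at each turn $k\in[k_1,k_2+R]$. All constants depend only on $\cG$, $U_0$ and $N$.
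\end{lemma}

\begin{proof}
Write $\Delta=\Delta_h$. For rational subspaces $V,V'$ we have the standard inequality
$$\Delta(V\cap V',y)\Delta(V+V',y)\le\Delta(V,y)\Delta(V',y)$$
(see \cite[\S5]{EMM}). With \eqref{E:prod} it gives, for every ball $B'\subset U_0$,
\begin{equation}\label{E:sub}
\Delta(V\cap V',B')\Delta(V+V',B')\ll\Delta(V,B')\Delta(V',B').
\end{equation}

Let $V_*$ be the core of $(h,B_{k_1})$. We consider only rational subspaces $V\supset V_*$, and put $i(V)=\dim V-\dim V_*$. Set
\begin{gather*}
C_1=(\nu_1+1)(2N^2+2),\qquad\delta=e^{-R/C_1},\qquad\sigma=\delta^{\nu_1+1},\\
\theta_i=\sigma^{2i(2N-i)}\Delta(V_*,B_{k_1}).
\end{gather*}
By the choice of $V_*$, we have $\Delta(V,B_{k_1})\ge\theta_{i(V)}$ for all $V$. Say that $V_*$ is \emph{due} at turn $k_1$, and that $V\ne V_*$ is due at turn $k\in(k_1,k_2]$ if
$$\Delta(V,B_k)<\theta_{i(V)}\le\Delta(V,B_{k-1}).$$
At turn $k$, Alice selects one due subspace of each dimension for which there is one. For each selected subspace she $\delta$-guards, from turn $k$, the coordinate of its wedge product that has the largest maximum on $B_k$. Each guard ends within $R$ further turns, so she deletes $O(R)$ slabs per turn.

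Suppose that the outcome $x$ is not deleted. By Lemma \ref{L:guard} and \eqref{E:doub}, every selected $V$ satisfies $\Delta(V,x)\ge\sigma\theta_{i(V)}$. Hence, if all subspaces due up to turn $k\le k_2$ were selected, then
\begin{equation}\label{E:all}
\Delta(V,B_k)\ge\sigma\theta_{i(V)}\qquad\text{for all }V.
\end{equation}

We claim that every due subspace is selected. Otherwise, let $k>k_1$ be the first turn at which two distinct subspaces $V,V'$ with $i(V)=i(V')=i$ are due. Put $r=\dim V-\dim(V\cap V')\ge1$. By \eqref{E:all} for turn $k-1$, \eqref{E:sub} and \eqref{E:doub},
$$\sigma^{2-4r^2}\theta_i^2=\sigma^2\theta_{i-r}\theta_{i+r}\ll\Delta(V,B_{k-1})\Delta(V',B_{k-1})\ll\theta_i^2.$$
This is impossible for large $R$.

So \eqref{E:all} holds for $k=k_2$. Since $h$ is steady on $B_{k_2}$, every $V$ satisfies
$$\Delta(V,x)\ge2^{-N}\sigma^{2N^2+1}\Delta(V_*,B_{k_1})\ge e^{-R}\Delta(V_*,B_{k_1}).\qedhere$$
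\end{proof}

Alice now runs many of these strategies at once. This is the only place where \eqref{E:LH} is used.

\begin{proof}[Proof of Proposition \ref{P:main}]
For each $t\ge1$, let $\Omega_t$ be a maximal $1/t$-separated subset of $w(U_0)$. Then $\#\Omega_t\ll t^p$. A \emph{task of level $j$} is a tuple $(t,v,j,h)$ with $v\in\Omega_t$, $j\le J(t)$ and $h\in\cH(t,v,R_j)$. Attach to it the turns
$$k_1=\begin{cases}k_0,&j=J(t),\\ \lfloor\lambda(v)t-KR_{j+1}\rfloor,&j<J(t),\end{cases}\qquad k_2=\lceil\lambda(v)t+KR_j\rceil.$$
If $j<J(t)$, then $KR_{j+1}\le K\kappa t\le\lambda_0t/4$. So, for large $R_0$, we have $k_0\le k_1\le k_2$ for all tasks, and
\begin{equation}\label{E:late}
k_1\ge\lambda_0t/2\qquad\text{if }j<J(t).
\end{equation}

At turn $k_1$, Alice checks whether $v$ is within $1/t$ of $w(B_{k_1})$. If so, she starts the strategy of Lemma \ref{L:task} for $h$, with $R=R_j$. Otherwise she ignores the task. For each $t$, some $v\in\Omega_t$ is within $1/t$ of $w(x)$, where $x$ is the outcome. All tasks with this $t$ and $v$ are started. Taking $B^{(j)}=B_{k_1}$, we obtain (1) and (2).

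It remains to check that these moves are legal. We count the started tasks of level $j$ that are active at a given turn $k$, meaning that $k_1\le k\le k_2+R_j$. The implied constants are independent of $j$, $k$ and $R_0$.

If $j=J(t)$, then $t<R_{j+1}/\kappa$. There are $O(R_j^{p+1})$ such tasks in total.

If $j<J(t)$, then $|\lambda(v)t-k|\ll R_j$. By \eqref{E:LH} and \eqref{E:late}, $w(B_{k_1})$ has diameter $O(1/t)$. Since $z_k\in B_{k_1}$, it follows that
$$|v-w(z_k)|\ll1/t,\qquad\text{and hence}\qquad|\lambda(w(z_k))t-k|\ll R_j.$$
The second inequality leaves $O(R_j)$ values of $t$. For each of them, the first leaves $O(1)$ elements $v\in\Omega_t$.

Thus, at every turn, the sum of $\delta^\gamma$ over the deleted $\delta$-slabs is
$$\ll\sum_{j\ge0}R_j^{p+2}e^{-\gamma R_j/C_1}.$$
This tends to $0$ as $R_0\to\infty$, so the moves are legal for large $R_0$.
\end{proof}

\section{Proof of Theorem \ref{T:sharp}}\label{S:5}

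Let $N\ge3$ and $\ell=mn$. Let $A\subset\SL_N(\RR)$ be the group of positive diagonal matrices, and let $A_R$ consist of those with diagonal entries in $[e^{-R},e^R]$. Let $\cK_c$ be the compact set of unimodular lattices with no nonzero vector shorter than $c$. Let $Q\subset\cW$ be the set of weights whose entries are all at least $1/(2N)$.

We use the following result \cite[Theorem 1.3 and Corollary 1.4]{EKL}: \emph{an $A$-invariant and ergodic probability measure on $\SL_N(\RR)/\SL_N(\ZZ)$ which has positive entropy for some element of $A$ is not compactly supported.}

As in \cite{EKL}, it follows that each $a\in A$ has zero topological entropy on each compact $A$-invariant set $Y$. Otherwise the variational principle gives an $a$-invariant measure on $Y$ of positive entropy. Average its translates over $A_R$ and let $R\to\infty$. By upper semicontinuity of entropy \cite[\S9]{EKL}, a limit is an $A$-invariant measure on $Y$ of positive entropy. One of its ergodic components contradicts the quoted result.

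\begin{lemma}\label{L:cover}
Let $c>0$ and $0<\epsilon<1$. There is $R>0$ with the following property. Uniformly for $v\in Q$ and integers $T\ge1$, the set
$$E_T(v)=\{X\in[0,1]^\ell:ag_t^vu_X\ZZ^N\in\cK_c\text{ for all }a\in A_R,\ t\in[\epsilon T,T]\}$$
can be covered by $O(e^{(2\ell+1)\epsilon T})$ sets of diameter at most $e^{-T/N}$.
\end{lemma}

\begin{proof}
Fix a metric on the space of lattices. By compactness, there are $\delta,\delta'\in(0,1)$ such that
\begin{equation}\label{E:inj}
\dist(\Lambda,u_Z\Lambda)\ge\delta\qquad\text{if }\Lambda\in\cK_c\text{ and }\delta'\le|Z|\le e^2\delta'.
\end{equation}
Let $Y_R=\{\Lambda:A_R\Lambda\subset\cK_c\}$ and $Y=\bigcap_RY_R$. For $v\in Q$, the map $g_1^v$ has zero entropy on $Y$. So, for some integer $p\ge1$, the set $Y$ is covered by at most $e^{\epsilon p}$ relatively compact open sets $O$ with $\diam(g_i^vO)<\delta$ for $i=0,\dots,p$. The same cover works for all weights near $v$, so finitely many covers serve all of $Q$. Choose $R$ so large that each of them covers $Y_R$.

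Put $t_0=\lceil\epsilon T\rceil$, and divide $[0,1]^\ell$ into $O(e^{2\ell\epsilon T})$ cubes of diameter at most $\delta'e^{-2t_0}$. To $X\in E_T(v)$ assign a cube containing it and, for each $t=t_0,t_0+p,\dots$ up to $T$, a set $O$ containing $g_t^vu_X\ZZ^N\in Y_R$. There are $O(e^{(2\ell+1)\epsilon T})$ possible assignments.

Suppose that $X$ and $X'$ have the same assignment, and define $Z_t$ by $u_{Z_t}=g_t^vu_{X'-X}g_{-t}^v$. Then $|Z_{t_0}|\le\delta'$ and $|Z_{t+1}|\le e^2|Z_t|$. The two trajectories are at distance less than $\delta$ at all integer times in $[t_0,T]$. By \eqref{E:inj} and induction, $|Z_T|\le\delta'$. Since $|Z_T|\ge e^{T/N}|X-X'|$, the lemma follows.
\end{proof}

For a continuous $\ZZ^\ell$-periodic function $w:\RR^\ell\to Q$, consider the compact sets
$$E(w,c)=\{X\in[0,1]^\ell:g_t^{w(X)}u_X\ZZ^N\in\cK_c\text{ for all }t\ge0\}.$$
Then $\Bad[w]=\bigcup_kE(w,1/k)+\ZZ^\ell$. Put $\ell_0=0$ if $\min\{m,n\}=1$, and $\ell_0=\ell-1$ otherwise. Call $w$ \emph{regular} if it is periodic and Lipschitz, with values in the relative interior of $Q$.

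\begin{lemma}\label{L:pert}
Let $w$ be regular, let $c>0$ and $0<\epsilon<1$. There is a regular function $w'=w+\phi$ with
$$|\phi(X)|\le\epsilon,\qquad|\phi(X)-\phi(X')|\le\epsilon\,\omega(|X-X'|),\qquad\forall X,X',$$
such that $E(w',c)$ has a finite cover by open sets $O_i$ with $\sum_i(\diam\,O_i)^{\ell_0+\epsilon}<\epsilon$.
\end{lemma}

\begin{proof}
Choose $\epsilon'>0$ with $(2\ell+1)\epsilon'<\epsilon/N$, and let $R$ and $E_T(v)$ be given by Lemma \ref{L:cover} for $c/6$ and $\epsilon'$. Fix $C_2>\max\{4N+2,1/\epsilon\}$. For a large integer $T$, put
$$q=\lceil e^{3T}\rceil,\qquad r=q^{-C_2},\qquad\zeta=\frac{3NR}{\epsilon'T}.$$
Divide $[0,1]^\ell$ into cubes of side $1/q$. A cube $\Sigma$ with center $Z$ is \emph{good} if there are $v_\Sigma\in\cW$ and $t\in[0,T+NR]$ with
$$|v_\Sigma-w(Z)|\le\zeta,\qquad g_t^{v_\Sigma}u_Z\ZZ^N\notin\cK_{c/2}.$$
On a good cube let
$$\phi(X)=(v_\Sigma-w(Z))\min\{1,\dist(X,\partial\Sigma)/r\}.$$
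Let $\phi=0$ on the other cubes, and extend $\phi$ periodically. For large $T$, the function $w'$ is regular and $|\phi|\le\zeta\le\epsilon$. Since $\omega$ is concave and nondecreasing,
$$|\phi(X)-\phi(X')|\le2\zeta\min\{1,|X-X'|/r\}\le\frac{2\zeta}{\omega(r)}\,\omega(|X-X'|).$$
We have $r\ge e^{-4C_2T}$, and the hypothesis on $\omega$ implies $\limsup_TT\omega(e^{-4C_2T})=\infty$. So $2\zeta/\omega(r)\le\epsilon$ for arbitrarily large $T$. We take such a $T$ and consider three kinds of points.

\smallskip
\textbf{Case 1.} $X$ lies in a good cube $\Sigma$, at distance at least $r$ from $\partial\Sigma$. Then $|w'(X)-v_\Sigma|\ll1/q$ and $|X-Z|\ll1/q$. For the time $t$ in the definition of a good cube,
$$g_t^{w'(X)}u_X=(I+O(e^{2T}/q))\,g_t^{v_\Sigma}u_Z.$$
Hence $X\notin E(w',c)$ if $T$ is large.

\smallskip
\textbf{Case 2.} $X$ lies in a cube which is not good. Let $Z$ be its center. For $a\in A_R$ and $t\in[\epsilon'T,T]$, we can write $ag_t^{w(Z)}=g_{t'}^{v'}$ with $v'\in\cW$ and
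$$|t'-t|\le NR,\qquad|v'-w(Z)|\le(N+1)R/t'\le\zeta.$$
So $ag_t^{w(Z)}u_Z\ZZ^N\in\cK_{c/2}$. It follows that $Z\in E_T(v)$ for every $v\in Q$ with $|v-w(Z)|\le1/T$. Let $v$ run over a $1/T$-net of $Q$. By Lemma \ref{L:cover}, the cubes that are not good are covered by $O(T^Ne^{(2\ell+1)\epsilon'T})$ open sets of diameter at most $3e^{-T/N}$. The sum of the $\epsilon$-th powers of these diameters tends to $0$ as $T\to\infty$.

\smallskip
\textbf{Case 3.} Some entry of $X$ is within $r$ of $q^{-1}\ZZ$. These points are covered by $O(qr^{1-\ell})$ open balls of radius $r$. If $\ell_0=\ell-1$, they contribute $O(qr^\epsilon)$ to the sum, which tends to $0$. Suppose instead that $\min\{m,n\}=1$. The lattice $g_t^{w'(X)}u_X\ZZ^N$ if $m=1$, or its dual if $n=1$, then contains a nonzero vector of length at most $qe^{-t/(2N)}+e^tqr$. For $e^t=q^{4N}$ this is at most $2/q$. Both $\cK_c$ and its image under duality are compact, so $X\notin E(w',c)$ if $T$ is large.
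\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Suppose that continuous functions $w^{(i)}$ converge uniformly to $w$, and that $X_i\in E(w^{(i)},c)$ converge to $X$. Then $X\in E(w,c)$, because $\cK_c$ is closed. So an open set containing $E(w,c)$ also contains $E(\tilde w,c)$ for all $\tilde w$ uniformly close to $w$.

Start from a constant regular function $w_0$. Obtain $w_k$ from $w_{k-1}$ by Lemma \ref{L:pert}, with $c=1/k$ and $\epsilon=\epsilon_k\le2^{-k}$. Let $w=\lim w_k$. Since $\sum\epsilon_k\le1$, we have $|w(X)-w(X')|\le\omega(|X-X'|)$.

By the first paragraph, we can let the $\epsilon_k$ decrease so fast that, for every $k$, the cover of $E(w_k,1/k)$ given by the lemma also covers $E(w,1/k)$. For fixed $c$ we have $E(w,c)\subset E(w,1/k)$ for all large $k$. Hence $\dim_HE(w,c)\le\ell_0$, and therefore $\dim_H\Bad[w]\le\ell_0$. As winning sets have full dimension \cite{Sc}, $\Bad[w]$ is not winning.
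\end{proof}

\end{document}
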